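\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\pE}{p_{\mathrm E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\fr}{fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp thresholds for spanning subgraphs without local obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The expectation threshold of a graph $H$ is the least $p$ for which every subgraph of $H$
has at least one copy in $G_{n,p}$ in expectation. We prove that it is the sharp threshold
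for containing $H$ whenever $H$ is a $d$-regular graph on $n$ vertices, $d\ge3$ is fixed,
and more than $d$ edges leave every small set of two or more vertices. In particular,
a connected vertex-transitive graph of degree $d$ has sharp threshold
$(|\Aut H|/n!)^{2/(dn)}$ if and only if it contains no $K_d$. Both results come from
a general theorem which also applies to irregular graphs and to hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $S$, let $|S|$ be its number of edges and let $N(S)$ be the number of its copies
in $K_n$. If the binomial random graph $G_{n,p}$ contains a graph $H$, then it contains all
subgraphs of $H$. So the first moment method suggests the \emph{expectation threshold}
\[
\pE(H):=\max_{\emptyset\ne S\subseteq H}N(S)^{-1/|S|}
\]
as the point at which $H$ should appear. Kahn and Kalai~\cite{KK} conjectured that this guess
is never wrong by more than a logarithmic factor. After the work of Frankston, Kahn, Narayanan
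and Park~\cite{FKNP} and of Park and Pham~\cite{PP} on the corresponding question for general
increasing families, the conjecture was recently proved in~\cite{OAI}. A logarithmic correction
is needed for Hamilton cycles and for clique factors~\cite{JKV}. In both cases the cause is
local: at density $\pE(H)$, some vertex has too few neighbours or lies in no clique.

It is natural to expect that the first moment gives the truth when there is no local obstruction
of this kind. The standard test case has been the square of a Hamilton cycle. K\"uhn and
Osthus~\cite{KO} showed that $p\ge n^{-1/2+\eps}$ suffices, and conjectured that the threshold is
$n^{-1/2}$. The factor $n^\eps$ was reduced to a power of $\log n$ by Nenadov and
\v{S}kori\'c~\cite{NSk}, and to a constant by Kahn, Narayanan and Park~\cite{KNP}.
Finally, Zhukovskii~\cite{Z} showed that the sharp threshold is $\sqrt{e/n}$, exactly as the first
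moment predicts. Here, given a sequence $H=H_n$, we call $p^*=p^*(n)$ a \emph{sharp threshold}
for $H$ if, for each fixed $\eps>0$, the probability that $G_{n,p}$ contains a copy of $H$ tends
to $1$ when $p\ge(1+\eps)p^*$ and to $0$ when $p\le(1-\eps)p^*$.

We show that this is a general phenomenon. Suppose that $H$ is $d$-regular, so that the relevant
density is $n^{-2/d}$, and that $t$ edges leave a small connected set $X\subseteq V(H)$. At this
density, the expected number of copies of $H[X]$ at a given vertex is roughly $n^{t/d-1}$.
So $X$ is a potential local obstruction when $t\le d$. Our first result says that nothing else
can separate the threshold from $\pE(H)$, even by a factor $1+\eps$.

\begin{theorem}\label{thm:regular}
Fix $d\ge3$ and $\gamma>0$. Let $H$ be a $d$-regular graph on $n$ vertices such that more than
$d$ edges leave every $X\subseteq V(H)$ with $2\le|X|\le\gamma\log n$. Then $\pE(H)$ is a sharp
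threshold for $H$.
\end{theorem}

The closest earlier result is also due to Zhukovskii~\cite{Z}. Under a condition of the same type,
he determined the threshold up to a constant factor. He found the sharp threshold under stronger
assumptions on the edge boundaries and the automorphisms of $H$, which hold for almost all regular
graphs. The square of a cycle does not satisfy these assumptions and needed a separate argument.
Theorem~\ref{thm:regular} makes no assumption on automorphisms, and it is false if `more than $d$'
is replaced by `at least $d$'. For vertex-transitive graphs, such as Cayley graphs, it leads to an
exact criterion and an explicit formula.

\begin{corollary}\label{cor:transitive}
Fix $d\ge3$, let $H$ be a connected vertex-transitive graph of degree $d$ on $n$ vertices, and put
$p^*:=(|\Aut H|/n!)^{2/(dn)}$. If $H$ contains no $K_d$, then $p^*$ is a sharp threshold for $H$.
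If $H$ contains $K_d$ and $p=O(p^*)$, then the probability that $G_{n,p}$ contains $H$ tends to $0$.
\end{corollary}

For instance, the $r$th power of a Hamilton cycle has sharp threshold $(e/n)^{1/r}$ for every
$r\ge2$, which recovers results of~\cite{Z} and of Makai, Pasch, Petrova and Schiller~\cite{MPPS}.
The prism over a cycle has sharp threshold $(e/n)^{2/3}$. The cyclic chain of copies of $K_4$ in
which consecutive copies share an edge, and which has $2^{n/2}n$ automorphisms, has sharp threshold
$(\sqrt2\,e/n)^{2/5}$. The orders of magnitude in the last two examples were found by Espuny D\'iaz
and Person~\cite{EP}.

Our main theorem does not require regularity, and it holds for $k$-uniform hypergraphs
(\emph{$k$-graphs}). The definitions above carry over, with $K_n$ and $G_{n,p}$ now being $k$-uniform.
Given $\alpha>0$, define the \emph{deficiency} of a $k$-graph $J$ by
\[
D(J):=v(J)-\alpha|J|,
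\]
where $v(J)$ is the number of vertices covered by its edges. For $J\subseteq H$, let $\partial_HJ$
be the set of edges of $H$ which are not in $J$ but meet an edge of $J$.

\begin{theorem}\label{thm:main}
Fix integers $k\ge2$, $\Delta\ge1$ and reals $\alpha,\gamma>0$. Let $H$ be a $k$-graph with at most
$n$ vertices and maximum degree at most $\Delta$ such that
\begin{itemize}
\item[(H1)] $D(J)\ge\gamma|\partial_HJ|$ for every $J\subseteq H$;
\item[(H2)] $D(J)\ge1+\gamma$ for every connected $J\subseteq H$ with $1\le|J|\le\gamma\log n$;
\item[(H3)] $\pE(H)\ge\gamma n^{-\alpha}$.
\end{itemize}
Then $\pE(H)$ is a sharp threshold for $H$.
\end{theorem}

Condition (H3) fixes the scale, and (H2) excludes local obstructions. Condition (H1) is a robust form
of balancedness. It holds whenever each edge can divide a mass $\alpha$ among its vertices so that
every share is at least $\gamma$ and no vertex receives more than $1$ in total. In particular, it holds
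for all $k$-graphs of maximum degree $d$ if $\alpha=k/d$ and $\gamma\le1/d$.

As an application to hypergraphs, consider the \emph{$r$th power of a tight Hamilton cycle}. Its edges
are the $k$-sets contained in an interval of $k+r-1$ vertices of a cyclic ordering of $[n]$.

\begin{corollary}\label{cor:tight}
Fix $k\ge2$ and $r\ge1$ with $(k,r)\neq(2,1)$, and let $t:=\binom{k+r-2}{k-1}$. Then $(e/n)^{1/t}$ is a
sharp threshold for the $r$th power of a $k$-uniform tight Hamilton cycle.
\end{corollary}

The case $r=1$ is due to Dudek and Frieze~\cite{DF} and to Narayanan and Schacht~\cite{NS}. For general
$k$ and $r$, Chang, Han and Sun~\cite{CHS} determined the threshold up to a constant factor.

There are several other general results on spanning subgraphs. Riordan's theorem~\cite{R1} uses the
second moment method, and requires $p$ to be so large that two random copies of $H$ have little
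interaction. Fragmentation arguments such as those in~\cite{EP,KNP,Spiro,VZ} need weaker hypotheses,
but lose a constant factor. Friedgut's theorem~\cite{Fr} can show that a threshold is sharp, but does not
locate it. When there is a local obstruction, the sharp threshold is a different problem (see
e.g.~\cite{Kahn,R2}), and we do not address it here.

Our proof builds on the fragmentation method, which originates with Alweiss, Lovett, Wu and
Zhang~\cite{ALWZ}, and in particular on the minimal fragments of Park and Pham~\cite{PP}. That method
exposes fresh random edges in each round. For a sharp threshold, all rounds but the first must then be
very sparse. The difficulty is that a sparse round does not contain the connected subgraphs of $H$ of
order about $\log n$ which may still be missing. We get around this by planting such subgraphs
independently, and by running a weighted version of the minimal fragment argument in which the old random
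edges are used again. We then show that the planted subgraphs can be hidden in a negligible increase
of~$p$. This last step is in the spirit of the couplings of Riordan~\cite{R2} and Heckel~\cite{He} between
random hypergraphs and cliques in random graphs.

Section~\ref{sec:notation} contains notation. In Section~\ref{sec:pieces} we define the subgraphs to be
planted, which we call pieces. Section~\ref{sec:main} gives an outline of the argument and deduces
Theorem~\ref{thm:main} from Lemmas~\ref{lem:first}--\ref{lem:hide}. The lemmas are proved in
Sections~\ref{sec:weights}--\ref{sec:hide}. In Section~\ref{sec:derive} we derive
Theorem~\ref{thm:regular} and the two corollaries.

\section{Notation}\label{sec:notation}

We identify a $k$-graph $J$ with its set of edges, and write $V(J)$ for the union of these edges and
$\comp(J)$ for the number of components. Connected $k$-graphs are non-empty. The vertex set of $K_n$ is
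$[n]$. If $\cQ$ is a family of $k$-graphs, then $\bigcup\cQ$ denotes their union. Edges are denoted by $f$,
so that $e$ is always the base of the natural logarithm. We write $(n)_v:=n(n-1)\cdots(n-v+1)$, and note that
\begin{equation}\label{eq:falling}
(n)_v\ge(n!)^{v/n}\ge(n/e)^v\qquad(0\le v\le n).
\end{equation}
An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$. We always assume that $n$ is
sufficiently large. Constants, including those implicit in asymptotic notation, may depend on
$k,\Delta,\alpha,\gamma$ and $\eps$, but not on $H$ or $n$.

\section{Weights and pieces}\label{sec:pieces}

In Sections~\ref{sec:pieces}--\ref{sec:hide}, $H\subseteq K_n$ is as in Theorem~\ref{thm:main}. We may assume
that $\gamma<1$. Fix $0<\eps<1$ and put
\[
\theta:=\log(1+\eps),\qquad p_0:=(1+\eps)\pE(H).
\]
Let $\phi$ be a uniformly random permutation of $[n]$ and let $\bH:=\phi(H)$. For $S\subseteq K_n$, let $M(S)$ be
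the number of copies of $S$ in $H$, and let $\emb(S)=M(S)|\Aut S|$ be the number of injections $V(S)\to[n]$ which
map $S$ into $H$. Define
\[
\mu(S):=\pr(S\subseteq\bH)=\frac{M(S)}{N(S)}=\frac{\emb(S)}{(n)_{v(S)}},\qquad w(S):=\mu(S)p_0^{-|S|}.
\]
We call $w(S)$ the \emph{weight} of $S$. It depends only on the isomorphism type of $S$, and it is zero unless $H$
contains a copy of $S$.

We need three basic estimates. First, the definition of $\pE(H)$ gives
\begin{equation}\label{eq:exp}
w(S)\le M(S)e^{-\theta|S|}.
\end{equation}
Secondly, embed each component of $S$ one vertex at a time, so that each vertex but the first shares an edge
with an earlier one. This shows that
\begin{equation}\label{eq:emb}
\emb(S)\le n^{\comp(S)}(k\Delta)^{v(S)}.
\end{equation}
Together with~\eqref{eq:falling} and (H3), this gives a constant $A\ge k\Delta+1$ such that
\begin{equation}\label{eq:crude}
w(S)\le e^{A|S|}n^{\comp(S)-D(S)}.
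\end{equation}
Thirdly, $\emb(S)$ is at most the product of $\emb(K)$ over the components $K$ of $S$, and
$(n)_v\ge n^ve^{-2v^2/n}$ for $v\le n/2$. Hence
\begin{equation}\label{eq:product}
\mu(S)\le e^{2k^2|S|^2/n}\prod_{K}\mu(K)\qquad\text{if }|S|\le n/(2k).
\end{equation}

By (H1) and (H2), every $S\subseteq H$ satisfies $\comp(S)-D(S)\le|S|/(\gamma\log n)$. Since $1/N(S)\le\mu(S)$,
it follows from~\eqref{eq:falling} and~\eqref{eq:emb} that $\pE(H)=O(n^{-\alpha})$. In particular, $p_0=o(1)$.

Condition (H1) will be used together with the following standard bound.

\begin{proposition}\label{prop:count}
Let $F$ be a $k$-graph, let $f\in F$, and let $\ell\ge1$ and $t\ge0$ be integers. The number of connected
$K\subseteq F$ with $f\in K$, $|K|=\ell$ and $|\partial_FK|\le t$ is at most $\binom{\ell-1+t}{t}\le\ell^t$.
\end{proposition}
\begin{proof}
Order the edges of $F$ and explore $K$, starting from $f$. In each step, take the first unexamined edge which
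meets the part of $K$ found so far, and record whether it lies in $K$. The record determines $K$. It consists
of $\ell-1$ positive and at most $t$ negative answers, and we may pad it at the end so that exactly $t$ are negative.
\end{proof}

Taking $t=k\Delta\ell$, we see that $H$ has at most $\Delta ne^{A\ell}$ connected subgraphs with $\ell$ edges.
Now set
\begin{gather*}
L:=\frac{20\log n}{\theta},\qquad B:=\frac{20(2A+1)}{\theta}+5,\qquad \delta:=\frac{\theta\gamma}{6A},\\
\Lambda:=n^{\delta/2},\qquad \kappa:=\frac{\theta\delta}{160},\qquad m_0:=\frac{\kappa n}{2k^2}.
\end{gather*}
Note that $e^{2\kappa L}=\Lambda^{1/2}$ and $2\kappa\le\theta/2$.

A \emph{piece} is a connected $J\subseteq K_n$ which is isomorphic to a subgraph of $H$ and satisfies $|J|\le L$
and $D(J)\le B$. For example, if $H$ is the square of a cycle, then the pieces are the squares of paths of
length $O(\log n)$ with a bounded number of defects. By (H1) and Proposition~\ref{prop:count},
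\begin{equation}\label{eq:few}
\text{each edge of $H$ lies in at most $L^{1+B/\gamma}$ pieces contained in $H$.}
\end{equation}
The next lemma, which is proved in Section~\ref{sec:weights}, collects all that we need to know about weights.

\begin{lemma}\label{lem:weights}
The following hold.
\begin{itemize}
\item[(i)] The sum of $w(K)e^{\theta|K|/2}$ over all connected $K\subseteq H$ which are not pieces is at most $1/n$.
\item[(ii)] $w(S)\le n^{-\delta}$ whenever $1\le|S|\le L$.
\item[(iii)] The sum of $w(S)$ over all $S\subseteq H$ with $|S|\ge m_0$ is $o(1)$.
\end{itemize}
\end{lemma}

Finally, let $\Pi$ be the random family which contains each piece $J$ independently with probability
\[
\lambda_J:=\Lambda\mu(J).
\]
By Lemma~\ref{lem:weights}(ii) we have $0<\lambda_J<1$. Informally, $\Pi$ consists of about $\Lambda$ randomly placed
copies of each piece of $H$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

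We begin with the lower bound. Let $S$ attain the maximum in the definition of $\pE(H)$. Then $|S|\to\infty$.
Indeed, if $|S|$ were bounded along a subsequence, then (H2) and (H3) would give
$1=N(S)\pE(H)^{|S|}=\Omega(n^{D(S)})=\Omega(n)$. So for $p\le(1-\eps)\pE(H)$, the expected number of copies of $S$ in
$G_{n,p}$ is at most $(1-\eps)^{|S|}=o(1)$.

For the upper bound, we measure how far a $k$-graph $G\subseteq K_n$ is from containing $H$ by
\[
\fr(G):=\min\{|T|:\ T\subseteq\bH\text{ and $G\cup T$ contains a copy of $H$}\}.
\]
Here $\bH$ is always independent of all other random objects. Adding edges to $G$ cannot increase $\fr(G)$, and
$\fr(G)=0$ if and only if $G$ contains a copy of $H$.

The strategy is as follows. One application of the Park--Pham argument shows that $\fr(G_{n,p_0})\le m_0$. We
then add the planted pieces $\Pi$ and look for a cheapest way to complete a copy of $H$, paying $1$ for each edge
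of $\bH$ and $1/2$ for each member of $\Pi$. Consider the components of the part of $\bH$ that we use. Those which
are not pieces are unlikely to occur, since their total weight is small. Those which are pieces have to compete with
the members of $\Pi$, which are $\Lambda$ times as numerous. As a result, $\fr$ drops by a power of $n$. Finally,
we absorb $\Pi$ into a slightly denser binomial random $k$-graph. This restores the original situation, so the step can
be repeated.

The first two lemmas below are proved in Section~\ref{sec:shrink}.

\begin{lemma}\label{lem:first}
A.a.s.\ $\fr(G_{n,p_0})\le m_0$.
\end{lemma}

\begin{lemma}\label{lem:shrink}
Suppose that $p_0\le p\le2p_0$ and $0<m\le m_0$. Let $m':=m\Lambda^{-1/4}$ if $m>\Lambda^{1/3}$, and let $m':=0$
otherwise. If $G=G_{n,p}$ is independent of $\Pi$, then
\[
\pr\left(\fr(G)\le m\text{ and }\fr\left(G\cup\textstyle\bigcup\Pi\right)>m'\right)=o(1).
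\]
\end{lemma}

The third lemma, proved in Section~\ref{sec:hide}, says that the planted pieces are almost free. It is important
that $G$ appears on the left hand side: in general, the longer pieces do not occur at all in a random $k$-graph of
density $p'-p$.

\begin{lemma}\label{lem:hide}
Suppose that $p_0\le p\le2p_0$ and let $p':=(1+1/L)p$. If $G=G_{n,p}$ is independent of $\Pi$, then $G\cup\bigcup\Pi$ can
be coupled with $G_{n,p'}$ so that a.a.s.\ $G\cup\bigcup\Pi\subseteq G_{n,p'}$.
\end{lemma}

Let $p_i:=(1+1/L)^ip_0$. As long as $m_i>0$, let $m_{i+1}$ be obtained from $m_i$ as $m'$ is obtained from $m$ in
Lemma~\ref{lem:shrink}. Since $\Lambda^{1/4}=n^{\delta/8}$, we have $m_I=0$ for some $I\le8/\delta+2$. Moreover,
$p_I=(1+o(1))p_0\le(1+2\eps)\pE(H)$.

By Lemma~\ref{lem:first}, the statement `a.a.s.\ $\fr(G_{n,p_i})\le m_i$' is true for $i=0$. If it is true for some
$i<I$, then Lemma~\ref{lem:shrink} shows that a.a.s.\ $\fr(G_{n,p_i}\cup\bigcup\Pi)\le m_{i+1}$, and
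Lemma~\ref{lem:hide} shows that it is true for $i+1$. As $I$ is bounded, a.a.s.\ $\fr(G_{n,p_I})=0$. So a.a.s.\
$G_{n,p}$ contains $H$ whenever $p\ge(1+2\eps)\pE(H)$. Since $\eps$ was arbitrary, this proves
Theorem~\ref{thm:main}.\qed

\section{Estimating the weights: Proof of Lemma~\ref{lem:weights}}\label{sec:weights}

In each part we use~\eqref{eq:crude} for subgraphs of large deficiency. Subgraphs of small deficiency have a small
boundary by (H1). So there are few of them, and we can use the definition of $\pE(H)$.

\medskip\noindent\textbf{Proof of (i).}
First consider the connected $K\subseteq H$ with $|K|\le L$ and $D(K)>B$. There are at most $\Delta nLe^{AL}$ of them,
and by~\eqref{eq:crude} each contributes at most $e^{(A+1)L}n^{1-B}$. Since $e^{(2A+1)L}=n^{B-5}$, they contribute
$O(Ln^{-3})$ altogether.

Now fix $\ell>L$ and consider the connected $K\subseteq H$ with $\ell$ edges. If $D(K)\ge1+(2A+2)\ell/\log n$, then
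$w(K)\le e^{-(A+2)\ell}$ by~\eqref{eq:crude}. So these $K$ contribute at most $\Delta ne^{-\ell}$. Each of the remaining
$K$ has $|\partial_HK|=O(\ell/\log n)$ by (H1). By Proposition~\ref{prop:count}, there are at most
$\Delta ne^{\theta\ell/8}$ of them. The same number bounds $M(K)$, because all copies of $K$ have the same deficiency.
By~\eqref{eq:exp}, the remaining $K$ therefore contribute at most
\[
\big(\Delta ne^{\theta\ell/8}\big)^2e^{-\theta\ell}e^{\theta\ell/2}=\Delta^2n^2e^{-\theta\ell/4}.
\]
Summing both bounds over $\ell>L$ gives $O(n^{-3})$. This proves (i).

\medskip\noindent\textbf{Proof of (ii).}
By~\eqref{eq:product}, it suffices to show that $w(K)\le n^{-2\delta}$ for all connected $K\subseteq H$ with $|K|\le L$.
If $K$ is not a piece, this follows from (i). If $|K|\le(\gamma/2A)\log n$, then (H2) and~\eqref{eq:crude} give
$w(K)\le n^{-\gamma/2}\le n^{-2\delta}$.

So suppose that $K$ is a piece with $|K|>(\gamma/2A)\log n$. By~\eqref{eq:few}, each copy of $K$ in $H$ shares a vertex
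with at most $(\log n)^{O(1)}$ others. Hence $H$ contains $s$ vertex-disjoint copies of $K$, where $s\ge1$ and
$s\ge M(K)/(\log n)^{O(1)}$. Their union has at most $N(K)^s/s!$ copies in $K_n$. So the definition of $\pE(H)$ gives
$N(K)\pE(H)^{|K|}\ge(s!)^{1/s}\ge s/e$. Thus
\[
w(K)\le\frac{eM(K)}{s}\,e^{-\theta|K|}\le(\log n)^{O(1)}n^{-3\delta}\le n^{-2\delta}.
\]

\medskip\noindent\textbf{Proof of (iii).}
Call $S\subseteq H$ \emph{tight} if $D(S)-\comp(S)\le3A\Delta n/\log n$. There are at most $2^{\Delta n}$ subgraphs of
$H$, and by~\eqref{eq:crude} each one which is not tight has weight at most $e^{-2A\Delta n}$. So these contribute $o(1)$.

Let $S$ be tight. At most $\Delta n/(\gamma\log n)$ of its components have more than $\gamma\log n$ edges, and each of
these contributes at least $-1$ to $D(S)-\comp(S)$ by (H1). Each other component contributes at least $\gamma$ by (H2).
Hence $\comp(S)=O(n/\log n)$. It follows that $D(S)$, and so $|\partial_HS|$, is $O(n/\log n)$ too. Every component of
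$S$ is a component of $H\setminus\partial_HS$. So $S$ is determined by $\partial_HS$ together with one edge from each of
its components. Therefore the number of tight subgraphs is $e^{o(n)}$. Since all copies of $S$ in $H$ are tight, we also
have $M(S)\le e^{o(n)}$. By~\eqref{eq:exp}, the tight $S$ with $|S|\ge m_0$ contribute at most
$e^{o(n)-\theta m_0}=o(1)$.\qed

\section{Shrinking the fragment: Proofs of Lemmas~\ref{lem:first} and~\ref{lem:shrink}}\label{sec:shrink}

In this section, $P(G)$ and $P(G,\Pi)$ denote the probabilities of particular outcomes of $G_{n,p}$ and of $(G_{n,p},\Pi)$.
The first proof is the argument of Park and Pham~\cite{PP}.

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Let $p=p_0$. For each $G'\subseteq K_n$ which contains a copy of $H$, fix one such copy $H^*(G')$. Suppose that $T$ attains
the minimum in the definition of $\fr(G)$. By minimality, $T\cap G=\emptyset$ and $T\subseteq H^*(G')$, where $G':=G\cup T$.
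Moreover, $P(G)\le P(G')p^{-|T|}$, and $(G',T)$ determines $G$. A fixed $T$ lies in $\bH$ with probability $\mu(T)$. So
\[
\pr(\fr(G_{n,p})\ge m_0)\le\sum_{G'}P(G')\sum_{T\subseteq H^*(G'),\ |T|\ge m_0}w(T),
\]
which is $o(1)$ by Lemma~\ref{lem:weights}(iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Suppose that $G'\subseteq K_n$, that $\Pi'$ is a family of pieces, and that $G'\cup\bigcup\Pi'$ contains a copy of $H$. For
each such pair, fix a smallest subfamily $\cQ^*=\cQ^*(G',\Pi')$ of $\Pi'$ for which $G'\cup\bigcup\cQ^*$ contains a copy of $H$,
and fix such a copy $H^*=H^*(G',\Pi')$.

Given $T\subseteq K_n$, let $\cS=\cS(T)$ be the family of those components of $T$ which are pieces, and let $R=R(T)$ be the union
of the other components. Call a triple $(G,\Pi,T)$ \emph{admissible} if the following hold, where $G':=G\cup R$ and
$\Pi':=\Pi\cup\cS$.
\begin{itemize}
\item[(A1)] $|T|\le m$, $R\cap G=\emptyset$ and $\cS\cap\Pi=\emptyset$.
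\item[(A2)] $G'\cup\bigcup\Pi'$ contains a copy of $H$, and $|\cQ^*(G',\Pi')|\le2m$.
\item[(A3)] $R\subseteq H^*(G',\Pi')$ and $\cS\subseteq\cQ^*(G',\Pi')$.
\end{itemize}
Note that admissibility does not depend on $\bH$.

Suppose that $\fr(G)\le m$. A \emph{completion} is a pair $(T,\cQ)$ such that $T\subseteq\bH$, $\cQ\subseteq\Pi$ and
$G\cup T\cup\bigcup\cQ$ contains a copy of $H$. Its \emph{cost} is $|T|+|\cQ|/2$. Let $(T,\cQ)$ be a completion of minimum cost.
Then its cost is at most $m$, and $\fr(G\cup\bigcup\Pi)\le|T|$. We claim that $(G,\Pi,T)$ is admissible.

An edge of $T\cap G$ could be dropped from $T$, and a member of $\cS\cap\Pi$ could be moved from $T$ to $\cQ$. Either change would
lower the cost, so (A1) holds. Next, $G'\cup\bigcup(\cQ\cup\cS)$ contains a copy of $H$. So
\begin{equation}\label{eq:Qstar}
|\cQ^*|\le|\cQ|+|\cS|\le|\cQ|+|T|\le2m,
\end{equation}
which gives (A2). To check (A3), consider
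\[
T_1:=(R\cap H^*)\cup\textstyle\bigcup(\cS\cap\cQ^*),\qquad \cQ_1:=\cQ^*\setminus\cS.
\]
Then $(T_1,\cQ_1)$ is a completion, since $H^*\subseteq G\cup T_1\cup\bigcup\cQ_1$. As pieces are non-empty, we have
$|T_1|\le|T|-|R\setminus H^*|-|\cS\setminus\cQ^*|$. The first inequality in~\eqref{eq:Qstar} gives
$|\cQ_1|\le|\cQ|+|\cS\setminus\cQ^*|$. So
\[
|T_1|+\tfrac12|\cQ_1|\le|T|+\tfrac12|\cQ|-|R\setminus H^*|-\tfrac12|\cS\setminus\cQ^*|.
\]
By minimality, the last two terms vanish. This proves (A3) and the claim.

It follows that the probability in the lemma is at most $e^{-\kappa m'}Z$, where
\[
Z:=\sum P(G,\Pi)\,\mu(T)\,e^{\kappa|T|}
\]
and the sum is over all admissible triples with $T\ne\emptyset$. For such a triple, (A1) gives
\[
P(G,\Pi)\le P(G',\Pi')\,p^{-|R|}\prod_{J\in\cS}\lambda_J^{-1}.
\]
Since $|T|\le m_0$, the exponential factor in~\eqref{eq:product} is at most $e^{\kappa|T|}$. Recall that $\mu(J)/\lambda_J=1/\Lambda$ and
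$e^{2\kappa|J|}\le\Lambda^{1/2}$ for each piece $J$. So the term of $Z$ corresponding to our triple is at most
\[
P(G',\Pi')\,\Lambda^{-|\cS|/2}\prod_{K}w(K)e^{2\kappa|K|},
\]
where $K$ runs over the components of $R$.

The triple is determined by $(G',\Pi',R,\cS)$. Fix $(G',\Pi')$ and sum over $R$ and $\cS$. By (A3), the components of $R$ are connected
subgraphs of the fixed copy $H^*$ which are not pieces. So Lemma~\ref{lem:weights}(i) bounds the sum of the products over all $R$ by
$e^{1/n}$. By (A2) and (A3), the sum of $\Lambda^{-|\cS|/2}$ over all $\cS$ is at most $(1+\Lambda^{-1/2})^{2m}$. Removing the term
in which $R$ and $\cS$ are both empty, we obtain
\[
Z\le\exp\big(1/n+2m\Lambda^{-1/2}\big)-1.
\]
If $m\le\Lambda^{1/3}$, then $Z=o(1)$. Otherwise $m'>\Lambda^{1/12}$ and $2m\Lambda^{-1/2}=o(m')$, so $e^{-\kappa m'}Z=o(1)$.
\end{proof}

\section{Hiding the planted pieces: Proof of Lemma~\ref{lem:hide}}\label{sec:hide}

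Throughout this section $p$ and $p'$ are as in Lemma~\ref{lem:hide}, $G'=G_{n,p'}$, and $h:=\lceil2(k+1)/\delta\rceil$. For an edge
$f\in K_n$, define
\[
X_f:=\sum_{J\ni f}\lambda_J\,p^{-|J|}\,\mathbf 1[J\setminus\{f\}\subseteq G'],
\]
where the sum is over pieces. We will see that $X_f$ controls the extent to which planting makes $f$ more likely to be present, given
the other edges. Most of the work lies in bounding the $h$th moment of $X_f$, which is a sum over unions of $h$ pieces. Such a union may
have larger degrees than $H$, and may contain many more copies of a given subgraph. We first show that this requires the pieces to overlap
in an improbable way.

Call a $k$-graph $F$ \emph{$b$-stable} if $D(K)\ge\gamma|\partial_FK|-b$ for all $K\subseteq F$. By (H1), all pieces are $0$-stable, and so
is a single edge. For a piece $J$, put
\[
\sigma(J,F):=|V(J)\cap V(F)|-\alpha|J\cap F|.
\]
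If $S=J\cap F$ and $u=|V(J)\cap V(F)|$, then
\begin{equation}\label{eq:sigma}
\sigma(J,F)=D(S)+(u-v(S)),
\end{equation}
and both summands are non-negative.

\begin{lemma}\label{lem:stable}
Suppose that $F$ is $b$-stable, that $J$ is a piece and that $F\cup J$ has maximum degree at most $\Delta'$. Then $F\cup J$ is $b'$-stable,
where $b':=b+(k\Delta'+1)\sigma(J,F)$.
\end{lemma}
\begin{proof}
Write $\sigma:=\sigma(J,F)$ and let $S$ and $u$ be as above. Let $W$ be the set of vertices in $V(J)\cap V(F)$ which lie in an edge of
$J\setminus S$. Each vertex of $W$ lies outside $V(S)$ or in an edge of $\partial_JS$. So~\eqref{eq:sigma} and the $0$-stability of $J$ give
\[
|W|\le u-v(S)+kD(S)/\gamma\le k\sigma/\gamma.
\]
Given $K\subseteq F\cup J$, let $K_0:=K\cap F$, $K_1:=K\setminus F$ and $x:=|V(K_1)\setminus V(F)|$. Then $v(K)\ge v(K_0)+x$ and
$v(K_1\cup S)\le x+u$. Hence
\[
D(K)\ge D(K_0)+x-\alpha|K_1|\ge D(K_0)+D(K_1\cup S)-\sigma.
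\]
Consider an edge $f\in\partial_{F\cup J}K$ which avoids $W$. If $f\in F$, then $f$ avoids $V(K_1)$, and so $f\in\partial_FK_0$. If
$f\in J\setminus S$, then $f$ avoids $V(K_0)$, and so $f\in\partial_J(K_1\cup S)$. Therefore
\begin{align*}
\gamma|\partial_{F\cup J}K|&\le\gamma|\partial_FK_0|+\gamma|\partial_J(K_1\cup S)|+\gamma\Delta'|W|\\
&\le D(K_0)+b+D(K_1\cup S)+k\Delta'\sigma\le D(K)+b'.\qedhere
\end{align*}
\end{proof}

Given $f\in F$ and an integer $j\ge1$, let $\Sigma_j(F,f)$ be the sum of $\lambda_Jp^{-|J\cap F|}$ over all pieces $J$ with $f\in J$ and
$j-1\le\sigma(J,F)<j$.

\begin{lemma}\label{lem:step}
There are constants $j_0$ and $C$ such that the following holds for all $b\ge0$. Suppose that $F\subseteq K_n$ is $b$-stable, has at most
$hL$ edges and has maximum degree at most $h\Delta$. Then for all $f\in F$ and $j\ge1$,
\[
\Sigma_j(F,f)\le a_j\,n^{-\delta/2}(\log n)^{C(b+1)},\qquad\text{where }
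a_j:=\begin{cases}1&\text{if }j\le j_0,\\ n^{-j/4}&\text{if }j>j_0.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $J$ be a piece counted by $\Sigma_j(F,f)$. Consider the hypergraph with vertex set $V(J)\cap V(F)$ and edge set $J\cap F$. We claim that
\begin{equation}\label{eq:comps}
\text{it has at most $j/\gamma$ components, including isolated vertices.}
\end{equation}
This is clear if $J\subseteq F$. Otherwise each component $K$ of $J\cap F$ has $\partial_JK\ne\emptyset$, since $J$ is connected. So $K$
contributes at least $\gamma$ to~\eqref{eq:sigma}, while each isolated vertex contributes $1$. This proves~\eqref{eq:comps}.

We first give a bound which is useful for large $j$. By the definition of $\mu$, we have
\[
\Sigma_j(F,f)\le\Lambda\sum_{J}\ex\Big(p^{-|\phi(J)\cap F|}\,\mathbf 1[\,j-1\le\sigma(\phi(J),F)<j\,]\,\mathbf 1[f\in\phi(J)]\Big),
\]
where $J$ now runs over the pieces contained in $H$. By~\eqref{eq:few} there are at most $n^2$ of these. Given $J$, there are at most
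$2^{(k+1)L}$ choices for the set $U\subseteq V(J)$ of vertices which $\phi$ maps into $V(F)$ and the set $S\subseteq J$ of edges which it maps
into $F$. We need only consider those choices with $|U|-\alpha|S|\ge j-1$ for which $(U,S)$ has at most $j/\gamma$ components. Arguing as
for~\eqref{eq:emb}, there are at most $v(F)^{j/\gamma}(kh\Delta)^{kL}$ possibilities for the restriction of $\phi$ to $U$. Each has probability
at most $(e/n)^{|U|}$ by~\eqref{eq:falling}. Moreover, $p^{-|S|}\le\gamma^{-L}n^{\alpha|S|}$ by (H3). Since $L=O(\log n)$, we obtain
\[
\Sigma_j(F,f)\le n^{C_0}(khL)^{j/\gamma}n^{-(j-1)}
\]
for a constant $C_0$ which depends on neither $j$ nor $b$. So there is a constant $j_0$ such that $\Sigma_j(F,f)\le n^{-j/2}$ for all $j>j_0$.
As $\delta<1/2$, this proves the lemma for such $j$.

Now let $j\le j_0$. We group the pieces $J$ according to $S:=J\cap F$, which is non-empty. By~\eqref{eq:comps}, $S$ has at most $j_0/\gamma$
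components. By~\eqref{eq:sigma}, each component $K$ has $0\le D(K)\le j_0$. As $F$ is $b$-stable, it follows that
$|\partial_FK|\le(j_0+b)/\gamma$. So Proposition~\ref{prop:count} leaves at most $hL^{2+(j_0+b)/\gamma}$ possibilities for $K$, and hence at most
$(\log n)^{O(b+1)}$ possibilities for $S$.

For a given $S$, the sum of $\mu(J)$ over all pieces $J\supseteq S$ is the expected number of pieces $J$ with $S\subseteq J\subseteq\bH$.
By~\eqref{eq:few}, this is at most $\mu(S)L^{1+B/\gamma}$. So by Lemma~\ref{lem:weights}(ii), the group corresponding to $S$ contributes at most
\[
\Lambda w(S)L^{1+B/\gamma}\le n^{-\delta/2}L^{1+B/\gamma}.
\]
Summing over $S$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:moment}
For every $f\in K_n$ we have $\ex(X_f^h)\le n^{-k-1}(\log n)^{O(1)}$.
\end{corollary}
\begin{proof}
Given pieces $J_1,\dots,J_h$ containing $f$, let $F_0:=\{f\}$ and $F_i:=F_{i-1}\cup J_i$. The probability that $F_h\setminus\{f\}\subseteq G'$ is
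$\prod_i(p')^{|J_i\setminus F_{i-1}|}$. Since $(p'/p)^L\le e$, we have
\[
\ex(X_f^h)\le e^h\sum_{J_1,\dots,J_h\ni f}\ \prod_{i=1}^h\lambda_{J_i}p^{-|J_i\cap F_{i-1}|}.
\]
Fix positive integers $j_1,\dots,j_h$, and consider the terms in which $j_i-1\le\sigma(J_i,F_{i-1})<j_i$ for all $i$. By Lemma~\ref{lem:stable},
each $F_i$ arising in these terms is $b$-stable with $b:=(kh\Delta+1)(j_1+\dots+j_h)$. Apply Lemma~\ref{lem:step} to the sum over $J_h$, then to the
sum over $J_{h-1}$, and so on. This bounds the sum of these terms by
\[
n^{-\delta h/2}(\log n)^{Ch(b+1)}\prod_{i=1}^ha_{j_i}\le n^{-k-1}\prod_{i=1}^ha_{j_i}(\log n)^{C'j_i},
\]
where $C':=Ch(kh\Delta+2)$. The result follows, because $\sum_{j\ge1}a_j(\log n)^{C'j}=(\log n)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Let $Q:=G\cup\bigcup\Pi$. List the edges of $K_n$ as $f_1,f_2,\dots$ and put $E_i:=\{f_1,\dots,f_{i-1}\}$. Let $R\subseteq E_i$ and let $J$ be a
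piece. We claim that
\begin{equation}\label{eq:posterior}
\pr(J\in\Pi\mid Q\cap E_i=R)\le\lambda_J\,p^{-|J\cap E_i|}\,\mathbf 1[J\cap E_i\subseteq R].
\end{equation}
The left hand side is zero unless $J\cap E_i\subseteq R$, so assume this. Let $\mathcal E$ be the event that
$Q\cap(E_i\setminus J)=R\setminus J$. It is independent of the event $J\in\Pi$, and it is also independent of $G\cap J$. So
$\pr(J\in\Pi,\ Q\cap E_i=R)=\lambda_J\pr(\mathcal E)$, while
\[
\pr(Q\cap E_i=R)\ge\pr(J\cap E_i\subseteq G\text{ and }\mathcal E)=p^{|J\cap E_i|}\pr(\mathcal E).
\]
This proves~\eqref{eq:posterior}.

Now let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$, and let $G':=\{f_i:\xi_i\le p'\}$. Generate $Q$ one edge at a time, including
$f_i$ if and only if $\xi_i\le\pi_i$, where $\pi_i:=\pr(f_i\in Q\mid Q\cap E_i)$. Then both $G'$ and $Q$ have the correct distribution. Define
\[
Y_i:=\sum_{J\ni f_i}\lambda_J\,p^{-1-|J\cap E_i|}\,\mathbf 1[J\cap E_i\subseteq G'].
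\]
The event $f_i\in G$ is independent of $Q\cap E_i$. So if $Q\cap E_i\subseteq G'$, then~\eqref{eq:posterior} gives $\pi_i\le p(1+Y_i)$. By
induction on $i$, it follows that $Q\subseteq G'$ provided that $Y_i\le1/L$ for all $i$.

Since $p'\ge p$, we have $Y_i\le\ex(X_{f_i}\mid G'\cap E_i)$. So by the inequalities of Markov and Jensen and by Corollary~\ref{cor:moment},
\[
\pr(Y_i>1/L)\le L^h\,\ex(X_{f_i}^h)\le n^{-k-1}(\log n)^{O(1)}.
\]
A union bound over the $\binom nk$ edges finishes the proof.
\end{proof}

\section{Deriving Theorem~\ref{thm:regular} and Corollaries~\ref{cor:transitive} and~\ref{cor:tight}}\label{sec:derive}

In this section $H$ is a $d$-regular $k$-graph on $[n]$, where $d$ and $k$ are fixed, and $\alpha:=k/d$. Thus $|H|=n/\alpha$. For $J\subseteq H$ we have
\begin{equation}\label{eq:reg}
D(J)=\sum_{x\in V(J)}\Big(1-\frac{\deg_J(x)}{d}\Big)\ge\frac{|\partial_HJ|}{d}.
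\end{equation}
Moreover,
\[
\pE(H)\ge p^*:=(|\Aut H|/n!)^{\alpha/n}\ge n^{-\alpha}.
\]
So (H1) and (H3) hold automatically for every $\gamma\le1/d$.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If $J\subseteq H$ is connected and $|J|\le(\gamma/2)\log n$, then $2\le v(J)\le\gamma\log n$. So $|\partial_HJ|\ge d+1$, and
$D(J)\ge1+1/d$ by~\eqref{eq:reg}. Hence Theorem~\ref{thm:main} applies, with $\min\{\gamma/2,1/d\}$ in place of $\gamma$.
\end{proof}

For the corollaries we have to evaluate $\pE(H)$. If $H$ is connected, then~\eqref{eq:emb} gives $|\Aut H|\le n(kd)^n$, and so
$p^*=\Theta(n^{-\alpha})$.

\begin{proposition}\label{prop:transitive}
Fix $\gamma>0$. Suppose that $H$ is connected and vertex-transitive, and that $D(K)\ge1+\gamma$ for all connected $K\subseteq H$ with
$|K|\le(\log n)^2$. Then $\pE(H)=(1+o(1))p^*$, and so $p^*$ is a sharp threshold for $H$.
\end{proposition}
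\begin{proof}
Put $a:=|\Aut H|^{1/n}$ and $z:=(n!)^{1/n}/a$. Then $p^*=z^{-\alpha}$ and $z=\Theta(n)$. For $X\subseteq[n]$, let $\Gamma_X$ be the group of
automorphisms of $H$ which fix every vertex outside $X$. We first show that
\begin{equation}\label{eq:Gamma}
|\Gamma_X|\le a^{|X|}.
\end{equation}
We have $\Gamma_{X\cap Y}=\Gamma_X\cap\Gamma_Y$ and $\Gamma_{X\cup Y}\supseteq\Gamma_X\Gamma_Y$. Hence
$g(X):=\log|\Gamma_X|-|X|\log a$ satisfies $g(X\cup Y)+g(X\cap Y)\ge g(X)+g(Y)$. So the union of all sets maximizing $g$ also maximizes $g$.
This union is invariant under $\Aut H$, so it equals $\emptyset$ or $[n]$. As $g$ vanishes on both, \eqref{eq:Gamma} follows.

Fix $\eps>0$. It suffices to prove that every connected $K\subseteq H$ satisfies
\begin{equation}\label{eq:goal}
\emb(K)\le(1+\eps)^{|K|}a^{v(K)}z^{D(K)}.
\end{equation}
Indeed, the right hand side equals $((1+\eps)p^*)^{|K|}(n!)^{v(K)/n}$. So multiplying over the components of any $S\subseteq H$ and
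using~\eqref{eq:falling} gives $1/N(S)\le\mu(S)\le((1+\eps)p^*)^{|S|}$. Thus $\pE(H)\le(1+\eps)p^*$, and the last assertion of the proposition then
follows from Theorem~\ref{thm:main}.

Let $\ell:=|K|$ and $A_1:=k\log(kd)$. By~\eqref{eq:emb} we have $\emb(K)\le ne^{A_1\ell}$. This is at most $z^{D(K)}$ if
$\ell\le(\gamma/2A_1)\log n$, since then $D(K)\ge1+\gamma$. It is also at most $z^{D(K)}$ if $D(K)\ge2+2A_1\ell/\log n$, since $z\ge\sqrt n$. So we may
assume that $\ell=\Omega(\log n)$ and $D(K)=O(\ell/\log n)$. Then $M(K)\le ne^{o(\ell)}$ by~\eqref{eq:reg} and Proposition~\ref{prop:count}.

It remains to bound $|\Aut K|$. Let $U$ be the set of vertices of $K$ whose degree in $K$ is less than $d$. Then $|U|\le dD(K)=o(\ell)$. Let $\Gamma$ be the
stabilizer in $\Aut K$ of some vertex, so $\Gamma$ has index at most $v(K)$. If an automorphism of prime order greater than $kd$ fixes a vertex, then it fixes all
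neighbours of that vertex. As $K$ is connected, it follows that all prime factors of $|\Gamma|$ are at most $kd$. The group of permutations which $\Gamma$ induces
on $U$ has order dividing $|U|!$, and every prime divides $|U|!$ at most $|U|$ times. So this order is at most $((kd)!)^{|U|}=e^{o(\ell)}$. An automorphism of $K$
which fixes $U$ pointwise extends by the identity to a member of $\Gamma_{V(K)}$, since the edges of $H\setminus K$ meet $V(K)$ only in $U$.
Using~\eqref{eq:Gamma}, we conclude that
\[
\emb(K)=M(K)|\Aut K|\le ne^{o(\ell)}a^{v(K)}.
\]
If $\ell\le(\log n)^2$ then $n\le z^{D(K)}$, and otherwise $n=e^{o(\ell)}$. In both cases~\eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
If $H$ contains $K_d$, then each of its vertices lies in a copy of $K_d$. Spencer~\cite{Sp} showed that the threshold for $G_{n,p}$ to have this property is
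$n^{-2/d}(\log n)^{2/(d(d-1))}$. Since $p^*=\Theta(n^{-2/d})$, this proves the second assertion.

Suppose that $H$ contains no $K_d$, and let $\varrho(X)$ be the number of edges leaving $X$. By~\eqref{eq:reg} and Proposition~\ref{prop:transitive}, it suffices to show
that $\varrho(X)>d$ whenever $2\le|X|\le n/2$. This is known (see~\cite[Section~5.5]{LP}), and we recall the short argument. By a theorem of Mader~\cite{Ma}, a connected
vertex-transitive graph of degree $d$ is $d$-edge-connected. So a smallest counterexample $X$ has $\varrho(X)=d$. Since $\varrho(X)\ge|X|(d+1-|X|)$, we have $|X|\ge d\ge3$.

Suppose that some automorphism maps $X$ to a set $X'\ne X$ which meets $X$. Then
\[
\varrho(X\cap X')+\varrho(X\cup X')\le2d\quad\text{and}\quad\varrho(X\setminus X')+\varrho(X'\setminus X)\le2d.
\]
All four sets are non-empty proper subsets of $[n]$, so $\varrho(X\cap X')=\varrho(X\setminus X')=d$. By minimality, $X\cap X'$ and $X\setminus X'$ are singletons,
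which contradicts $|X|\ge3$. Hence the stabilizer of $X$ acts transitively on $X$. So all vertices of $X$ have the same number of neighbours outside $X$. As
$\varrho(X)=d\le|X|$, this number is $1$ and $|X|=d$. Thus $X$ spans a copy of $K_d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The $k$-graph $H$ in question is connected and vertex-transitive and has $tn$ edges, so $\alpha=1/t$. The pairs of vertices which share an edge form the $(k+r-2)$th power
of a cycle. So $|\Aut H|=2n$ for large $n$, and $p^*=(1+o(1))(e/n)^{1/t}$.

A connected $K\subseteq H$ with $|K|\le(\log n)^2$ lies in an interval of length $o(n)$. Order its vertices along this interval. Each of them is the last vertex of at most
$t$ edges of $K$. The first is the last vertex of none, and the second is the last vertex of at most $t-1$, because $(k,r)\ne(2,1)$. So $|K|\le t(v(K)-1)-1$, that is,
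$D(K)\ge1+1/t$. The result now follows from Proposition~\ref{prop:transitive}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma,
\emph{Ann. of Math.} \textbf{194} (2021), 795--815.

\bibitem{CHS} Y.~Chang, J.~Han and L.~Sun, The threshold for powers of tight Hamilton cycles in random hypergraphs,
preprint, 2023.

\bibitem{DF} A.~Dudek and A.~Frieze, Tight Hamilton cycles in random uniform hypergraphs,
\emph{Random Structures Algorithms} \textbf{42} (2013), 374--385.

\bibitem{EP} A.~Espuny D\'iaz and Y.~Person, Spanning $F$-cycles in random graphs,
\emph{Combin. Probab. Comput.} \textbf{32} (2023), 833--850.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional expectation-thresholds,
\emph{Ann. of Math.} \textbf{194} (2021), 475--495.

\bibitem{Fr} E.~Friedgut, Sharp thresholds of graph properties, and the $k$-SAT problem (with an appendix by J.~Bourgain),
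\emph{J. Amer. Math. Soc.} \textbf{12} (1999), 1017--1054.

\bibitem{He} A.~Heckel, Random triangles in random graphs,
\emph{Random Structures Algorithms} \textbf{59} (2021), 616--621.

\bibitem{JKV} A.~Johansson, J.~Kahn and V.~Vu, Factors in random graphs,
\emph{Random Structures Algorithms} \textbf{33} (2008), 1--28.

\bibitem{Kahn} J.~Kahn, Asymptotics for Shamir's problem, \emph{Adv. Math.} \textbf{422} (2023), 109019.

\bibitem{KK} J.~Kahn and G.~Kalai, Thresholds and expectation thresholds,
\emph{Combin. Probab. Comput.} \textbf{16} (2007), 495--502.

\bibitem{KNP} J.~Kahn, B.~Narayanan and J.~Park, The threshold for the square of a Hamilton cycle,
\emph{Proc. Amer. Math. Soc.} \textbf{149} (2021), 3201--3208.

\bibitem{KO} D.~K\"uhn and D.~Osthus, On P\'osa's conjecture for random graphs,
\emph{SIAM J. Discrete Math.} \textbf{26} (2012), 1440--1457.

\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.

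\bibitem{Ma} W.~Mader, Minimale $n$-fach kantenzusammenh\"angende Graphen,
\emph{Math. Ann.} \textbf{191} (1971), 21--28.

\bibitem{MPPS} T.~Makai, M.~Pasch, K.~Petrova and L.~Schiller, Sharp thresholds for higher powers of Hamilton cycles in
random graphs, preprint, 2025.

\bibitem{NS} B.~Narayanan and M.~Schacht, Sharp thresholds for nonlinear Hamiltonian cycles in hypergraphs,
\emph{Random Structures Algorithms} \textbf{57} (2020), 244--255.

\bibitem{NSk} R.~Nenadov and N.~\v{S}kori\'c, Powers of Hamilton cycles in random graphs and tight Hamilton cycles in random
hypergraphs, \emph{Random Structures Algorithms} \textbf{54} (2019), 187--208.

\bibitem{OAI} OpenAI, The second Kahn--Kalai conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PP} J.~Park and H.~T.~Pham, A proof of the Kahn--Kalai conjecture,
\emph{J. Amer. Math. Soc.} \textbf{37} (2024), 235--243.

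\bibitem{R1} O.~Riordan, Spanning subgraphs of random graphs,
\emph{Combin. Probab. Comput.} \textbf{9} (2000), 125--148.

\bibitem{R2} O.~Riordan, Random cliques in random graphs and sharp thresholds for $F$-factors,
\emph{Random Structures Algorithms} \textbf{61} (2022), 619--637.

\bibitem{Sp} J.~Spencer, Threshold functions for extension statements,
\emph{J. Combin. Theory Ser. A} \textbf{53} (1990), 286--305.

\bibitem{Spiro} S.~Spiro, A smoother notion of spread hypergraphs,
\emph{Combin. Probab. Comput.} \textbf{32} (2023), 809--818.

\bibitem{VZ} S.~Vakhrushev and M.~Zhukovskii, Spanning triangulations in random graphs, arXiv:2605.20361.

\bibitem{Z} M.~Zhukovskii, Sharp thresholds for spanning regular subgraphs, preprint, 2025.

\end{thebibliography}

\end{document}
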